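\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,paralist}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\cost}{cost}

\title{Length-Minimal Two-Sided Boundary Labeling\\ in Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In \emph{Two-Sided Boundary Labeling with Adjacent Sides}, $n$ sites
  inside a rectangle have to be connected to ports on two adjacent sides of
  the rectangle by disjoint rectilinear leaders with one bend. The main
  result of Kindermann et al.\ is an $O(n^2)$-time algorithm that finds some
  such layout if there is one. For a layout of minimum total length, the best
  known bound is $O(n^3\log n)$. It is due to Bose et al., who asked whether
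  quadratic time can be reached.

  We show that it can: a crossing-free layout of minimum length can be
  computed deterministically in $O(n^2)$ time. We also maximize the number of
  labeled sites in optimal $O(n\log n)$ time and linear space, improving on
  $O(n^3\log n)$ time.
\end{abstract}

\section{Introduction}

When the features of a map or a technical drawing lie close together, their
labels are often moved to the margin and tied to the features by lines, called
\emph{leaders}. Bekos et al.~\cite{bksw} formalized this technique as
\emph{boundary labeling}. Leaders are easiest to follow if they are short and
do not cross; see the survey~\cite{bnn}. With labels on one side, these two
goals agree, since crossings can be removed without making the leaders longer.
With labels on adjacent sides they conflict. A crossing-free layout need not
exist, and the shortest one can be arbitrarily longer than a shortest
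matching~\cite{knrssw}.

\paragraph{Problem statement.}
We are given an axis-parallel rectangle $R$ with its bottom-left corner at the
origin, $n$ \emph{sites} in its interior, and $m$ fixed \emph{ports} on its
bottom and left sides. Except in Section~\ref{sec:ext}, we have $m=n$. We
identify a bottom port with its $x$-coordinate and a left port with its
$y$-coordinate. The leader from a site to a bottom port runs first
horizontally and then down; the leader to a left port runs first vertically
and then to the left. These are known as \emph{$po$-leaders}. A
\emph{solution} matches the ports to the sites. It is \emph{planar} if its
leaders are pairwise disjoint, and its \emph{length} is their total length. As
usual, the $x$-coordinates of the sites and bottom ports are distinct, and so
are the $y$-coordinates of the sites and left ports.

\paragraph{Previous and related work.}
For ports on one side, a planar solution always exists, and Benkert et
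al.~\cite{bhkn} compute a shortest one in $O(n\log n)$ time. For two opposite
sides, Bekos et al.~\cite{bksw} minimize the length in $O(n^2)$ time.

Adjacent sides were first treated by Kindermann, Niedermann, Rutter, Schaefer,
Schulz, and Wolff~\cite{knrssw}. Their main theorem states that a planar
solution can be found in $O(n^2)$ time and $O(n)$ space if one exists. They
also maximize the number of labeled sites in $O(n^3\log n)$ time and minimize
the length in $O(n^8\log n)$ time. Bose, Carmi, Keil, Mehrabi, and
Mondal~\cite{bckmm} reduced the last bound to $O(n^3\log n)$ and asked whether
the $O(n^2)$ barrier can be reached or even broken. For three and four sides
they minimize the length in $O(n^6)$ time. Bose et al.~\cite{bmm} decide
these cases in $O(n^3\log n)$ and $O(n^5)$ time, respectively.

\paragraph{Our contribution.}
We compute a \emph{length-minimal} planar solution within the time bound that
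Kindermann et al.\ give for an arbitrary one, namely $O(n^2)$
(Theorem~\ref{thm:main}). The algorithm uses $O(n^2)$ space. We first replace
planarity by a counting condition along a monotone grid path, in such a way
that the length can be read off the same counts
(Section~\ref{sec:structure}). We then show that an optimal path can be
assembled from a few types of canonical pieces, all of which can be evaluated
in quadratic time (Section~\ref{sec:algorithm}). As an extension, we maximize
the number of labeled sites in $O(n\log n)$ time and $O(n)$ space
(Section~\ref{sec:ext}).

The idea of counting sites and ports along a monotone curve is due to
Kindermann et al., and we use their separation result. Unlike their curve, our
path need not separate the two types of sites.

\paragraph{Notation.}
The $x$-coordinates of the sites and bottom ports are the \emph{$x$-events};
\emph{$y$-events} are defined analogously. The corresponding vertical and
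horizontal \emph{event lines} cut the plane into \emph{cells}. We fix one
vertical line through $R$ before the first $x$-event, one between any two
consecutive $x$-events, and one after the last. These are the \emph{columns},
which we identify with their $x$-coordinates. \emph{Rows} are defined in the
same way. Thus each cell contains one \emph{grid point}. Let $o$ be the
bottom-left and $r$ the top-right grid point. A \emph{path} follows the grid
upwards and to the right. Its maximal straight pieces are its \emph{runs}, and
their endpoints are its \emph{corners}.

For a point $z$, let $[z]$ be the closed rectangle spanned by the origin
and~$z$, and let $g(z)$ be the number of sites minus the number of ports
in~$[z]$. We write NW for ``strictly above and to the left'' and SE for
``strictly below and to the right''. We set $c^+=\max\{c,0\}$ and
$c^-=\max\{-c,0\}$. The \emph{weight} of a site $p$ is $w(p)=x(p)-y(p)$.

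To break ties, we move the $i$th site by $(i\varepsilon,i\varepsilon^2)$ for a
small symbolic $\varepsilon>0$. This costs a constant factor in time and does
not affect planarity, and an optimum of the new instance is an optimum of the
old one. We may therefore assume:
\begin{itemize}
\item[(G)] For distinct sites $p$ and $q$, the difference $x(p)-x(q)$ is not
  an integer combination of $y$-events, and $y(p)-y(q)$ is not an integer
  combination of $x$-events.
\end{itemize}
In particular, all weights are distinct. Running times refer to the real RAM
with words of $O(\log n)$ bits.

\section{Structure of Length-Minimal Planar Solutions}\label{sec:structure}

In this section we reformulate the problem so that crossings no longer appear,
and we derive some tools for the new formulation. Given a set of leaders, we
call a grid point $z$ \emph{closed} if every leader with its port in $[z]$ has
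its site in~$[z]$. The leaders \emph{respect} a path if all its corners are
closed.

\begin{lemma}\label{lem:respect}
  Every set of pairwise disjoint leaders respects some path from $o$ to $r$.
\end{lemma}

\begin{proof}
  The points $o$ and $r$ are closed. It suffices to find, for each closed
  $z=(x,y)\ne r$, a later closed point in the same row or column. If $z$ is in
  the last row or column, take~$r$. If the next $x$-event or the next
  $y$-event is not the port of a leader, step over it.

  Otherwise, these events are ports $a$ and $b$ with sites $p$ and~$q$. As the
  segments ending at $a$ and $b$ do not cross, $y(p)<b$ or $x(q)<a$. By
  symmetry, assume the former, so $p$ lies below row~$y$. Let $x'$ be the
  first column to the right of $a$ such that all bottom leaders with ports to
  the left of $x'$ have their sites to the left of~$x'$. Every used port in
  $(a,x')$ lies under the horizontal segment of a leader with an earlier port
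  in $[a,x')$, and hence has a lower site than that leader. By induction, all
  these sites lie below row~$y$. Thus $(x',y)$ is closed.
\end{proof}

A \emph{coloring} divides the sites into \emph{B-sites} and \emph{L-sites},
which are meant for the bottom and the left side. For a point $z$, let
\begin{align*}
  \alpha(z)&=\#\{\text{B-sites in }[z]\}-\#\{\text{bottom ports in }[z]\},\\
  \beta(z)&=\#\{\text{L-sites in }[z]\}-\#\{\text{left ports in }[z]\}.
\end{align*}
Then $\alpha+\beta=g$. Moreover, $\alpha(x,y)$ is nondecreasing in $y$, and
$\beta(x,y)$ is nondecreasing in~$x$. We abbreviate
$\alpha(x)=\alpha(x,\infty)$ and $\beta(y)=\beta(\infty,y)$.

\begin{definition}
  A path $\Gamma$ is \emph{valid} for a coloring if $\beta\ge0$ on its
  horizontal runs and $\alpha\ge0$ on its vertical runs. Its \emph{penalty} is
  $\int_\Gamma(\alpha^-\,dx+\beta^-\,dy)$. A \emph{plan} consists of a
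  coloring with $\alpha(r)=\beta(r)=0$ and a valid path from $o$ to~$r$. Its
  \emph{cost} is the total weight of the L-sites plus the penalty.
\end{definition}

Mirroring the instance in the line $x=y$ replaces the total weight of the
L-sites by minus the total weight of the B-sites. These differ by a constant,
so every statement below also holds in its mirrored form.

\begin{proposition}\label{prop:plan}
  A planar solution exists if and only if a plan exists. The coloring induced
  by a length-minimal planar solution belongs to an optimal plan. Conversely,
  an optimal plan can be turned into a length-minimal planar solution in
  $O(n^2)$ time.
\end{proposition}

\begin{proof}
  The leader from $p$ to a bottom port $a$ has length
  $a-w(p)+2(x(p)-a)^+$, and the leader from $q$ to a left port $b$ has length
  $b+w(q)+2(y(q)-b)^+$. Let $C$ be the sum of all port coordinates minus the
  sum of all weights. Then any solution has length
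  \begin{equation}\label{eq:length}
    C+2\Bigl(\sum_{(q,b)}w(q)+\sum_{(p,a)}(x(p)-a)^+
       +\sum_{(q,b)}(y(q)-b)^+\Bigr),
  \end{equation}
  where $(p,a)$ ranges over the bottom leaders and $(q,b)$ over the left
  leaders.

  Suppose that a solution, planar or not, respects a path $\Gamma$ from $o$
  to~$r$. For the induced coloring, $\alpha,\beta\ge0$ at all corners, so
  $\Gamma$ is valid by monotonicity. If $(s,t)$ lies on a horizontal run, all
  bottom ports to the left of $s$ have their sites below~$t$. Hence at least
  $\alpha^-(s,t)$ bottom leaders satisfy $a<s<x(p)$. We integrate over $s$ and
  argue symmetrically for vertical runs. By~\eqref{eq:length},
  \begin{equation}\label{eq:lower}
    \text{the solution yields a plan of cost at most }
    (\text{length}-C)/2 .
  \end{equation}
  By Lemma~\ref{lem:respect}, this applies to every planar solution. It
  remains to turn an optimal plan, with path $\Gamma$ and cost $c$, into a
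  planar solution of length at most $C+2c$.

  Process the bottom ports from left to right. Match each to the leftmost
  unmatched B-site in $[z]$, where $z$ is the end of the run that passes the
  port. Such a site exists since $\alpha(z)\ge0$. For $(s,t)$ on a horizontal
  run, exactly $\alpha^-(s,t)$ of these leaders satisfy $a<s<x(p)$. Treat the
  left ports symmetrically. The resulting solution respects $\Gamma$ and has
  length $C+2c$.

  Next we uncross leaders of the same type, as in the one-sided
  case~\cite{bksw}. Process the B-sites from bottom to top. Let $p$ have
  port~$a$. If its horizontal segment passes over ports of higher sites, let
  $a'$ be the one closest to $p$, with site $p'$, and exchange the two ports.
  By the triangle inequality, the length does not grow. Closed points stay
  closed: if $x(p)<a'<a$, a rectangle $[z]$ with $z$ closed that contains
  $a$ or $a'$ contains $p'$ and hence $p$; if $a<a'<x(p)$, it contains both
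  ports or neither. Now the segment of $p$ passes over no port of a higher
  site, and later exchanges only permute those ports. Thus the bottom leaders
  become disjoint in $O(n^2)$ time. We do the same for the left leaders.

  Suppose that a bottom leader $(p,a)$ still crosses a left leader $(q,b)$. By
  symmetry, let $\Gamma$ pass $a$ before~$b$. Then $y(p)<b$, so the horizontal
  segment of $p$ crosses the vertical segment of~$q$. Hence $y(q)<y(p)$, and
  $x(q)$ lies between $x(p)$ and~$a$. For every corner $z$ such that $[z]$
  contains $a$ or $b$, the rectangle $[z]$ contains $a$, hence $p$, and
  hence~$q$. So we can exchange the two ports and still respect~$\Gamma$. This
  changes the length by
  \[
    2\bigl(y(q)-y(p)\bigr)+\bigl(x(p)-x(q)\bigr)-|x(p)-x(q)|<0 .
  \]
  By~\eqref{eq:lower}, this contradicts the optimality of the plan.
\end{proof}

Kindermann et al.~\cite[Proposition~1]{knrssw} proved that, for every planar
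solution, there is a planar solution of at most the same length whose two
types of leaders are separated by an $xy$-monotone curve from the common
corner of the two labeled sides to the opposite corner. In such a solution,
\begin{itemize}
\item[(S)] no L-site lies SE of a B-site.
\end{itemize}
For a solvable instance, we can thus \emph{fix a coloring $\tau$ that
satisfies \textup{(S)} and belongs to an optimal plan}. A path is
\emph{optimal} if it forms an optimal plan with $\tau$, and an \emph{optimal
prefix} is an initial part of such a path.

We will often \emph{swap} the colors of a B-site and an L-site. A path
\emph{covers} a site from the moment at which its current point $z$ has the
site in~$[z]$. A swap changes $(\alpha,\beta)$ by $(-1,+1)$ where only the
B-site is covered, by $(+1,-1)$ where only the L-site is covered, and nowhere
else. The next two lemmas refer to~$\tau$.

\begin{lemma}\label{lem:reroute}
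  Let $\Gamma$ be an optimal path through $z$, and let $\Pi$ be a valid path
  from $z$ to a grid point $z'$ with $\alpha(z'),\beta(z')\ge0$. Suppose that,
  at each $x$- and each $y$-coordinate traversed by $\Pi$, the integrand of
  its penalty is at most that of~$\Gamma$. Then $\Gamma$ up to $z$, followed
  by $\Pi$, is an optimal prefix.
\end{lemma}

\begin{proof}
  Continue with the coordinatewise maximum of $\Gamma$ and~$z'$. A point
  $(s,t)$ of a horizontal run of $\Gamma$ with $s\ge x(z')$ either stays or
  moves up to $(s,y(z'))$. In the latter case $\alpha$ does not decrease, and
  $\beta(s,y(z'))\ge\beta(z')\ge0$. Vertical runs are symmetric. So the new
  path is valid, and its penalty is not larger.
\end{proof}

The hypothesis on the integrand holds if $\Pi$ has penalty zero. It also holds
if $\Pi$ is vertical and $\beta(s,t)=\beta(t)$ at each of its points $(s,t)$.

\begin{lemma}\label{lem:climb}
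  Let an optimal prefix end at $z=(x,y)$ with $\alpha(z)\ge0$, and let $p$ be
  a B-site NW of~$z$. Then there is a first row $y^*$ above $p$ with
  $\beta(x,y^*)\ge0$, and going straight up to $(x,y^*)$ gives an optimal
  prefix.
\end{lemma}

\begin{proof}
  By (S), all L-sites below $p$ lie to the left of~$p$. Hence
  $\beta(x,t)=\beta(t)$ up to the row directly above~$p$. If
  $\beta(y(p))\ge0$, we are done by Lemma~\ref{lem:reroute}.

  Otherwise, let an optimal continuation of the prefix pass the height of $p$
  in column $s\ge x$. Since $\beta<0$ there, it stays in this column up to the
  first row $y^*$ above $p$ with $\beta(s,y^*)=0$. Suppose that some L-site
  $q$ satisfies $x<x(q)<s$ and $y(p)<y(q)<y^*$. Between the heights of $p$
  and $q$, the path has $\alpha\ge1$ and $\beta\le-1$. Swapping $p$ and $q$
  therefore keeps it valid and changes the cost by
  $w(p)-w(q)-(y(q)-y(p))=x(p)-x(q)<0$, a contradiction. Thus
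  $\beta(x,t)=\beta(s,t)$ for all $t\le y^*$, and Lemma~\ref{lem:reroute}
  applies.
\end{proof}

\begin{lemma}\label{lem:walk}
  Let $z\le z'$ be grid points and $k\in\{0,1\}$. Consider any coloring that
  satisfies \textup{(S)} on $[z']\setminus[z]$. Suppose that
  $\alpha(z),\beta(z)\ge k$, that $\alpha\ge k$ on the top side of the box
  spanned by $z$ and $z'$, and that $\beta\ge k$ on its right side. Then some
  path from $z$ to $z'$ has $\alpha,\beta\ge k$ throughout.
\end{lemma}

\begin{proof}
  Build the path greedily inside the box. A step to the right can only violate
  $\alpha\ge k$. If it does, comparison with the top side shows that $[z']$
  contains a B-site NW of the current point. In particular, this does not
  happen on the top side. Likewise, a step upwards can fail only if $[z']$
  contains an L-site SE of the current point, and it does not fail on the
  right side. By (S), the two steps cannot both fail.
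\end{proof}

Finally, we study the best way to color the sites covered by a vertical run.
Let $y<y'$ be rows, and let $K$ be a set of sites between them. For
$S\subseteq K$ and $t\in[y,y']$, the \emph{flow} $\beta_S(t)$ is the number of
sites of $S$ below $t$ minus the number of left ports in $(y,t)$. Let
\[
  \cost(S)=\sum_{q\in S}w(q)+\int_y^{y'}\beta_S^-(t)\,dt .
\]
A continuous, piecewise linear function $\xi\colon[y,y']\to\mathbb R$ is a
\emph{guide} for $S$ in $K$ if
\begin{compactenum}[a)]
\item its slope lies in $[0,1]$, equals $1$ where $\beta_S>0$, and equals $0$
  where $\beta_S<0$;
\item $x(q)\le\xi(y(q))$ for $q\in S$, and $x(p)\ge\xi(y(p))$ for
  $p\in K\setminus S$.
\end{compactenum}
Guides are the usual dual potentials of a transportation problem on a line
(for such problems, see Karp and Li~\cite{kl}).

\begin{lemma}\label{lem:guide}
  Among the subsets of $K$ of a given size, there is a unique cheapest one,
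  and it is the only one that has a guide.
\end{lemma}

\begin{proof}
  Since $\beta_S^-=\beta_S^+-\beta_S$, the cost of $S$ equals
  $\sum_{q\in S}x(q)+\int\beta_S^+$ up to a term that depends only on~$|S|$.

  Let $S$ be cheapest. If $S=K$, take any sufficiently large function
  satisfying~a). Otherwise, for $p\in K\setminus S$, define $\xi_p$ by
  $\xi_p(y(p))=x(p)$ and condition~a), using slope $1$ above $p$ and slope $0$
  below $p$ wherever $\beta_S=0$. Replacing $q\in S$ by $p$ changes the cost
  by $\xi_p(y(q))-x(q)$. This is nonnegative by optimality and nonzero by~(G).
  So $\xi=\min_p\xi_p$ is a guide, with $x(q)<\xi(y(q))$ for all $q\in S$.

  Conversely, let $S$ have a guide $\xi$, and let $|S'|=|S|$. By~a), we have
  $\beta_{S'}^+-\beta_S^+\ge\xi'\cdot(\beta_{S'}-\beta_S)$. Integration gives
  \[
    \cost(S')-\cost(S)\ge
    \sum_{p\in S'\setminus S}\bigl(x(p)-\xi(y(p))\bigr)
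    +\sum_{q\in S\setminus S'}\bigl(\xi(y(q))-x(q)\bigr)\ge0 .
  \]
  For the guide constructed above, the last inequality is strict if $S'\ne S$.
\end{proof}

We write $S(y,y')$ for the cheapest set when $K$ consists of \emph{all} sites
between the two rows and the size is the number of left ports in $(y,y')$. It
is undefined if there are too few sites.

\section{Algorithm for Minimizing the Leader Length}\label{sec:algorithm}

We reduce the search for an optimal plan to a shortest-path problem in a
directed graph~$G$. For each grid point $z$ with $g(z)\ge0$, the graph has two
nodes. The node $H(z)$ stands for $(\alpha(z),\beta(z))=(g(z),0)$, and $V(z)$
stands for $(\alpha(z),\beta(z))=(0,g(z))$. An edge from a node at $z$ to a
node at $z'$ colors the \emph{new} sites, those in $[z']\setminus[z]$. Together
with the values at its tail, this determines $\alpha$ and $\beta$ on the box
spanned by $z$ and~$z'$. The edge also provides a valid path from $z$ to~$z'$.
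Its cost is the weight of the new L-sites plus the penalty of this path.

The following edges leave $H(z)$, where $z=(x,y)$. The edges leaving $V(z)$
are their mirror images.
\begin{enumerate}
\item If $g(z)=0$, a \emph{switch edge} leads to $V(z)$.
\item The \emph{row edge} leads straight to $H(x',y)$, where $x'>x$ is the
  first column with $g(x',y)\ge0$, if any. All new sites are B-sites.
\item The \emph{column edge} leads straight to $H(x,y')$, where $y'>y$ is the
  first row with $g(x,y')=g(z)$, if any. All new sites are L-sites.
\item Let $y'>y$, and let $p$ be the leftmost site between rows $y$ and $y'$
  that is not in $S(y,y')$. A \emph{strip edge} leads straight to $H(x,y')$ if
  $p$ exists, $x$ is the first column to the right of $p$ with $g(x,y)\ge0$,
  and $S(y,y')$ lies to the left of~$x$. The new L-sites are those of
  $S(y,y')$.
\item Let $\ell$ be an upward directed line of slope $1$ that avoids all
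  crossings of event lines, and let $\pi$ be a port. Let $z'=(x',y')$ be the
  grid point of the cell that $\ell$ enters when it crosses the event line
  of~$\pi$, and suppose that $x\le x'$ and $y<y'$. New sites above $\ell$ are
  L-sites, the others are B-sites. A \emph{diagonal edge} leads to $H(z')$ if
  $\pi$ is a left port and to $V(z')$ otherwise, provided that
  \begin{compactenum}[(i)]
  \item no site SE of $z$ lies above $\ell$,
  \item $\alpha(s,y')\ge0$ for $x\le s\le x'$,
  \item $\beta(x',t)>0$ for all rows $t$ with $y<t<y'$, and
  \item $\beta(z')=0$ if $\pi$ is a left port, and $\alpha(z')=0<\beta(z')$
    otherwise.
  \end{compactenum}
  Its path has penalty zero and is given by Lemma~\ref{lem:walk} with $k=0$.
\end{enumerate}
Along a row edge we have $\beta=0$, and along a column or strip edge we have
$\alpha\ge g(z)\ge0$. Thus all these paths are valid, and each edge produces
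the values of $\alpha$ and $\beta$ for which its head stands. Every walk in
$G$ from $H(o)$ to a node at $r$ therefore yields a plan of the same cost. We
now show that the optimum is among these plans.

\begin{lemma}\label{lem:complete}
  If the instance has a planar solution, then some walk in $G$ from $H(o)$ to
  a node at $r$ yields an optimal plan.
\end{lemma}

\begin{proof}
  All colors refer to~$\tau$. A node is \emph{reached} if some walk from
  $H(o)$ to it colors the covered sites as $\tau$ does and traces an optimal
  prefix. A point is \emph{clean} if it has no B-site to its NW and no L-site
  to its SE. We cannot always advance from one clean point to another, so we
  use a weaker invariant. The node $H(x,y)$ is \emph{prepared} if
  \begin{compactitem}
  \item no L-site lies SE of $(x,y)$, and
  \item $g(s,y)<0$ for each column $s<x$ such that a B-site lies NW of
    $(s,y)$.
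  \end{compactitem}
  The definition for $V(x,y)$ is the mirror image. Nodes at clean points are
  prepared, so $H(o)$ is reached and prepared. Given a reached and prepared
  node at $z=(x,y)\ne r$, we find such a node at a later grid point. This
  proves the lemma. By symmetry, let the given node be $H(z)$.

  First let $z$ be clean. If $g(z)>0$, then $\alpha(x)=\alpha(z)>0$, so $x$ is
  not the last column. The row edge is then a single step without penalty, and
  Lemma~\ref{lem:reroute} applies. If $g(z)=0$, both nodes at $z$ are reached,
  and by symmetry we may assume that an optimal continuation leaves $z$
  horizontally. As it cannot turn or end where $g<0$, it follows the row edge.
  In both cases the new sites are B-sites, and the head of the row edge is
  reached and prepared.

  From now on, $z$ is not clean. Let $p$ be the highest B-site NW of~$z$. By
  Lemma~\ref{lem:climb}, going up to $(x,y^*)$ gives an optimal prefix, where
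  $y^*$ is the first row above $p$ with $\beta(x,y^*)\ge0$. On this segment we
  have $\alpha\ge1$ from the height of $p$ on.

  \begin{claim}\label{clm:up}
    Suppose that going up from $z$ to $(x,\bar t)$ gives an optimal prefix.
    Let $K$ be the set of sites to the left of $x$ between rows $y$ and
    $\bar t$. Then the set $S$ of its L-sites has a guide $\xi$ in~$K$. If
    $t\in[y,\bar t]$ is a row with $\beta(x,t)=0$, and $\xi\le x$ at all events
    in $(y,t)$, then $H(x,t)$ is reached.
  \end{claim}

  Indeed, replacing $S$ by another subset of $K$ of the same size keeps the
  path valid, since $\alpha\ge\alpha(z)\ge0$ on the segment for any coloring
  of~$K$. The cost of the plan changes as $\cost(S)$ does. So $S$ has a guide
  by Lemma~\ref{lem:guide}. On $[y,t]$, condition~b) also holds for the sites
  to the right of~$x$. Hence the part of $S$ below $t$ is $S(y,t)$. If it
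  contains all sites of $K$ below $t$, a sequence of column edges leads to
  $H(x,t)$. Otherwise, the leftmost site between $y$ and $t$ outside $S(y,t)$
  is a B-site NW of~$z$. Since $H(z)$ is prepared, $x$ is the first column to
  the right of this site with $g(x,y)\ge0$, and a strip edge leads to
  $H(x,t)$. This proves the claim.

  \medskip
  \textbf{Case 1: $\beta(y(p))\le0$.} Then $\beta(x,y^*)=0$, and
  $\beta(x,\cdot)$ is negative between $y(p)$ and the last event below~$y^*$.
  The guide for $\bar t=y^*$ is constant there, so it is at most $x(p)$ at all
  events. By Claim~\ref{clm:up}, $H(x,y^*)$ is reached. By the choice of $p$,
  no B-site lies NW of $(x,y^*)$. If this point is clean, we are done.

  Otherwise, let $q$ be the leftmost L-site SE of $(x,y^*)$. By (S), it lies
  above~$p$. Suppose that $\alpha\ge1$ on row $y^*$ from $x$ up to $x(q)$. By
  Lemma~\ref{lem:reroute}, we can extend the prefix along this row just
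  beyond~$q$. Swapping $p$ and $q$ keeps $\alpha\ge0$ on the affected part and
  lowers the penalty by at least $y(q)-y(p)$. The cost changes by at most
  $x(p)-x(q)<0$, a contradiction.

  Hence there is a first column $x'\in(x,x(q))$ with $\alpha(x',y^*)=0$. Row
  edges without penalty and a switch edge reach $V(x',y^*)$. We check that
  this node is prepared. A B-site NW of $(x',y^*)$ would violate (S) together
  with~$q$. If $t<y^*$ is a row with an L-site SE of $(x',t)$, then $t$ lies
  above $p$ by~(S). By the choices of $q$ and $y^*$,
  \[
    g(x',t)=\alpha(x',t)+\beta(x',t)\le\alpha(x',y^*)+\beta(x,t)<0 .
  \]

  \textbf{Case 2: $\beta(y(p))>0$.} Now $y^*$ is the row directly above $p$,
  and $\alpha,\beta\ge1$ at $(x,y^*)$. By (S), $\beta(x,t)=\beta(t)$ for
  $t\le y^*$. Let $y_0\ge y$ be the last row below $p$ with $\beta(y_0)=0$.
  Below $p$ the guide is at most $x(p)$, so $H(x,y_0)$ is reached by
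  Claim~\ref{clm:up}.

  Let $a$ be the first bottom port to the right of $x$ at which the
  one-variable function $\alpha(\cdot)$ drops to zero. Let $b$ be the first
  left port above $p$ at which $\beta(\cdot)$ drops to zero. Let $p'$ be the
  leftmost B-site NW of $(a,b)$, and let $q'$ be the lowest L-site SE of
  $(a,b)$. By (S), at most one of them exists. Put
  \[
    (X,Y)=\begin{cases}
      (x(p'),b)&\text{if $p'$ exists},\\
      (a,y(q'))&\text{if $q'$ exists},\\
      (a,b)&\text{otherwise.}
    \end{cases}
  \]
  We have $X>x$ by the choice of $p$, and $Y>y^*$ by~(S). Again by (S), the
  grid point $\hat z$ directly below and to the left of $(X,Y)$ is clean.
  Hence, on the top and right sides of the box spanned by $(x,y^*)$ and
  $\hat z$, the functions $\alpha$ and $\beta$, respectively, agree with their
  one-variable versions and are positive. By Lemmas~\ref{lem:walk}
  and~\ref{lem:reroute}, there is an optimal prefix that runs through
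  $(x,y_0)$ to $(x,y^*)$ and then, with $\alpha,\beta\ge1$, to~$\hat z$.

  Consider the open box $Q=(0,X)\times(y_0,Y)$, which contains~$p$. The prefix
  covers all sites of $Q$ after $(x,y_0)$. It has $\alpha\ge1$ as soon as it
  covers a B-site of $Q$, and $\beta\ge1$ as soon as it covers an L-site
  of~$Q$. Thus a swap inside $Q$ keeps it valid and creates no penalty. For
  every L-site $v$ and every B-site $u$ in $Q$, we conclude that
  \begin{equation}\label{eq:box}
    w(v)<w(u).
  \end{equation}
  If $p'$ exists, extend the prefix by one step to the right, which leaves
  $\alpha$ and $\beta$ unchanged, and then upwards beyond $p'$ by
  Lemma~\ref{lem:climb}. Swapping $v$ and $p'$ keeps the path valid and raises
  the penalty only between the heights $b$ and $y(p')$. So
  $w(p')-w(v)+y(p')-b\ge0$. If $q'$ exists, we instead take one step up,
  continue to the right beyond $q'$, and swap $u$ and~$q'$. This gives
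  $w(u)-w(q')+x(q')-a\ge0$. Together with (G), we obtain
  \begin{equation}\label{eq:exit}
    w(v)<X-Y\ \text{ if $p'$ exists},\qquad
    w(u)>X-Y\ \text{ if $q'$ exists}.
  \end{equation}

  Let $d$ be the smallest weight of a B-site in~$Q$. If $p'$ exists, replace
  $d$ by $\min\{d,X-Y\}$. Let $\ell$ be the line of points $(s,t)$ with
  $s-t=d-\delta$, for a sufficiently small $\delta>0$. By \eqref{eq:box}
  and~\eqref{eq:exit}, the L-sites of $Q$ lie above $\ell$ and its B-sites lie
  below~$\ell$. If $d\le X-Y$, then $q'$ does not exist, so $Y=b$, and $\ell$
  crosses the event line of $\pi=b$ to the left of~$X$. If $d>X-Y$, then $p'$
  does not exist, so $X=a$, and $\ell$ crosses the event line of $\pi=a$ below
  $Y$ and above~$p$. Let $e$ be the crossing point, and let $z'=(x',y')$ be the
  grid point of the cell entered at~$e$.

  Every site above row $y_0$ that lies to the left of $e$ or below $e$ is
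  colored according to its side of~$\ell$. We have seen this for sites in~$Q$.
  Any other such site is either NW of both $e$ and $\hat z$, and thus an
  L-site above $\ell$, or SE of both, and thus a B-site below~$\ell$.

  \textbf{Case 2.1: $x'\ge x$.} All sites SE of $(x,y_0)$ are SE of~$p$. Hence
  they are B-sites and lie below~$\ell$. This gives condition~(i) for a
  diagonal edge from $H(x,y_0)$. It also shows that this edge agrees with
  $\tau$ and that $z'$ is clean. Since $z'$ is clean, conditions (ii)--(iv)
  concern the one-variable functions, and they hold by the choice of $y_0$,
  $a$, and~$b$. By Lemma~\ref{lem:reroute}, the head of the edge is reached.

  \textbf{Case 2.2: $x'<x$.} Then $\pi=b$ and, as $\delta$ is small,
  $b+d<x<X$. Hence $d=w(u)$ for a B-site $u\in Q$, and $x(u)<b+d<x$. Every
  L-site below $b$ lies below row $y_0$ or above $\ell$, and thus to the left
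  of~$x$. By Lemma~\ref{lem:reroute}, going up from $z$ to $(x,y')$ gives an
  optimal prefix. The guide for $\bar t=y'$ satisfies
  \[
    \xi(b)\le\xi(y(u))+b-y(u)\le b+d<x .
  \]
  By Claim~\ref{clm:up}, $H(x,y')$ is reached. The point $(x,y')$ is clean,
  which completes the proof.
\end{proof}

We turn to the running time. There is at most one strip edge for each pair of
rows, but we need all sets $S(y,y')$ in constant amortized time each. We use a
stack of candidates, in the spirit of dynamic programming with concave
costs~\cite{gg}. Guides allow us to test a candidate without any search.

\begin{lemma}\label{lem:strips}
  In $O(n^2)$ total time we can compute, for all rows $y<y'$, the cost of
  $S(y,y')$, its rightmost site, and the leftmost site between the two rows
  that it does not contain. Afterwards, any one of these sets can be listed in
  $O(n)$ time.
\end{lemma}

\begin{proof}
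  Call a pair $s<t$ of rows a \emph{block} if $S(s,t)$ is defined and its flow
  is nonzero at all rows strictly between $s$ and~$t$. A block is
  \emph{trivial} if the rows are consecutive; it then consists of one site
  that is not chosen. Any other block is \emph{negative} or \emph{positive},
  according to its flow.

  Between the first and the last event of a negative block, a guide is
  constant. So the chosen sites are those whose $x$-coordinate is at most some
  threshold. In a positive block the guide has slope $1$, and the chosen sites
  are those whose weight is at most some threshold. Conversely, if the flow of
  such a threshold set returns to zero at $t$ and has the appropriate sign in
  between, the threshold line is a guide, and we have a block.

  There are $O(n)$ essentially different thresholds. For a fixed one, regard
  the chosen sites and the left ports as opening and closing brackets, or vice
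  versa. The blocks are the matching pairs. One scan with a stack finds them in
  $O(n)$ time, together with their costs and the extreme $x$-coordinates and
  weights of their chosen and unchosen sites. These extremes determine the
  interval of values that a guide of the block can take at its first event. We
  store all this, including the threshold, in a table indexed by $(s,t)$.

  Now fix $y$ and process the rows $t>y$ in increasing order, skipping those
  for which $S(y,t)$ is undefined. Let $I(t)$ be the interval of values
  $\xi(t)$ of the guides of $S(y,t)$, and let $S(y,y)=\emptyset$ and
  $I(y)=\mathbb R$. The \emph{parent} of $t$ is the last row $s<t$ at which
  the flow of $S(y,t)$ is zero. Guides can be restricted and concatenated.
  Hence, by Lemma~\ref{lem:guide}, $s$ is the parent if and only if $S(y,s)$ is
  defined, $(s,t)$ is a block, and this block has a guide that starts
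  in~$I(s)$. In that case $S(y,t)=S(y,s)\cup S(s,t)$. The slope of a guide is
  free in $[0,1]$ before the first and after the last event of the block, and
  it is fixed in between. So the test, the interval $I(t)$, and the required
  data all follow from $O(1)$ sums, comparisons, and intersections of intervals.

  We claim that there are no rows $s<s'<t<t'$ such that $s$ is the parent of
  $t$, $s'$ is the parent of $t'$, and the two blocks have the same sign.
  Otherwise, the difference of the flows of $S(y,t)$ and $S(y,t')$ has opposite
  signs at $s'$ and at~$t$. It changes by at most one per event, so it vanishes
  at a row in between. Exchanging the parts of the two sets below that row
  changes both sets, but keeps their sizes and their total cost. This
  contradicts the uniqueness in Lemma~\ref{lem:guide}.

  We keep one stack for each sign, and push $y$ and every processed row onto
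  both. For row $t$, we first test the trivial block. If this fails, the last
  block is positive if its last event is a port, and negative otherwise. We
  pop the corresponding stack until its top passes the test. By the claim, a
  popped row is never needed again with this sign. This takes $O(n)$ time for
  each~$y$. To list a set, we follow the parent pointers.
\end{proof}

\begin{lemma}\label{lem:shortest}
  A shortest walk in $G$ from $H(o)$ to a node at $r$ can be found in $O(n^2)$
  time.
\end{lemma}

\begin{proof}
  We tabulate $g$ and the total weight in $[z]$ by prefix sums. The row and
  column edges and their costs are found by scanning each row and column; for
  column edges we use an array indexed by the values of~$g$. The strip edges
  are given by Lemma~\ref{lem:strips} and a table that stores, for each grid
  point, the next point with $g\ge0$ in its row.

  There may be cubically many diagonal edges, so we treat them in groups. A
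  pair $(\ell,\pi)$ matters only through $\pi$, the point $z'=(x',y')$, and the
  set of sites above~$\ell$. For a fixed port, these change $O(n)$ times as
  $\ell$ is translated. We list all $O(n^2)$ combinations by merging the sorted
  weights with the sorted events, once for each port.

  Fix a combination. Let $\bar\alpha$ and $\bar\beta$ be the one-variable
  functions obtained by coloring \emph{all} sites according to~$\ell$. Consider
  an edge from $H(x,y)$, and let $k=\bar\beta(y)$. By~(i), the rectangle
  $[(x,y)]$ contains $k$ more sites above $\ell$ than left ports. Sites NW of
  $z'$ lie above $\ell$, and sites SE of $z'$ lie below it. Therefore, on the
  top and right sides of the box of the edge,
  \[
    \alpha(s,y')=\bar\alpha(s)+k\qquad\text{and}\qquad
    \beta(x',t)=\bar\beta(t)-k .
  \]
  Condition~(iv) forces $k=\bar\beta(y')$ for a left port and
  $k=-\bar\alpha(x')$ for a bottom port. We discard the combination if
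  $g(z')<0$, or if $\pi$ is a bottom port and $g(z')=0$. Then (iii) says
  precisely that $y$ is the last row below $y'$ with $\bar\beta(y)=k$.
  Condition~(ii) says that $x$ lies to the right of the last column $s\le x'$
  with $\bar\alpha(s)=-k-1$. Condition~(i) says that $x$ lies to the right of
  all sites that are below row $y$ and above~$\ell$. So the tails of the edges
  are the nodes $H(x,y)$ of a single row, with $x$ in an interval
  $[x_{\min},x']$. All these edges have the same cost, the weight of the sites
  above $\ell$ between rows $y$ and~$y'$.

  We bucket the combinations by the set of sites above $\ell$, for which there
  are $n+1$ possibilities, and then by $y'$ or by~$x'$. For each set, we scan
  $\bar\beta$ and $\bar\alpha$ while keeping the last occurrence of every
  value in an array, and we compute prefix sums of weights and prefix maxima of
  $x$-coordinates. This yields $y$, $x_{\min}$, and the cost for all
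  combinations in $O(n^2)$ time. Mirrored edges of all types are handled
  symmetrically.

  Finally, we compute the distances from $H(o)$ row by row and from left to
  right, taking the minimum over both nodes where $g=0$. Missing nodes have
  distance~$\infty$. Directly after finishing $(x',y)$, we relax each group of
  diagonal edges whose interval of tails ends there. This requires a suffix
  minimum of the distances computed so far in row $y$, or in column $x'$ for a
  mirrored group. For each row and column, we keep the suffix minima on a
  stack, and we keep the positions that share a suffix minimum in one set.
  Appending a value only unites neighboring intervals. For unions along a tree
  that is known in advance, here a path, Gabow and Tarjan~\cite{gt} perform any
  on-line sequence of $j$ union and find operations on $n$ elements in $O(n+j)$
  time. The total time is thus $O(n^2)$.
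\end{proof}

A shortest walk has $O(n)$ edges, and the coloring and the path of each can be
recovered in $O(n)$ time. By Lemma~\ref{lem:complete} we obtain an optimal
plan, to which we apply Proposition~\ref{prop:plan}. This proves our main
result.

\begin{theorem}\label{thm:main}
  Given $n$ sites and $n$ fixed ports on two adjacent sides, we can compute a
  planar solution of minimum total leader length, or report that no planar
  solution exists, deterministically in $O(n^2)$ time and space.
\end{theorem}

\section{Extension: Maximizing the Number of Labeled Sites}\label{sec:ext}

We now allow $m\le n$ ports and ask for as many disjoint leaders as possible.
For an integer $k\ge0$, call a grid point \emph{good} if $g\ge-k$ there. It is
\emph{reachable} if it is the end of a path from $o$ all of whose corners are
good.

\begin{lemma}\label{lem:max}
  There are at least $m-k$ pairwise disjoint leaders if and only if $r$ is
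  reachable. Given a path to $r$ with good corners, such leaders can be found
  in $O(n\log n)$ time and $O(n)$ space.
\end{lemma}

\begin{proof}
  If at most $k$ ports are unused, closed points are good, and
  Lemma~\ref{lem:respect} applies.

  Conversely, discard the first $\min\{k,m\}$ ports passed by the path. Then
  $g\ge0$ at every corner. We treat the runs in order. At the current
  corner $z$, all leaders lie in $[z]$, and no leader meets the upper right
  quadrant of an unlabeled site in~$[z]$. Suppose that the next run is
  horizontal, ends at $z'$, and passes $j$ ports. Connect these ports to the
  $j$ lowest unlabeled sites in $[z']$ without crossings, using the
  $O(j\log j)$-time one-sided algorithm of Benkert et al.~\cite{bhkn}. A new
  leader meets $[z]$ only in the upper right quadrant of its own site, so it
  crosses no old leader. The new leaders lie below all remaining sites of
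  $[z']$, so the invariant persists. Vertical runs are symmetric. Two priority
  queues maintain the covered, unlabeled sites.
\end{proof}

For a given $k$, we find a path by sweeping the rows upwards. A column is
\emph{marked} once we have found a reachable point in it; initially only the
first column is marked. In each row we find the leftmost good point in a marked
column. Then we mark all unmarked columns to its right that are good in this
row, and record this point as their predecessor. The point $r$ is reachable if
and only if the last column gets marked. Moving to the next row adds $\pm1$ to
a suffix of the values of~$g$. A segment tree that stores the maxima over the
marked and over the unmarked columns supports each of the $O(n)$ operations in
$O(\log n)$ time.

To find the smallest $k$ without binary search, we start with $k=0$ and
$(X,Y)=o$. We maintain that some reachable point lies in column $X$ or beyond,
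and some reachable point lies in row $Y$ or beyond. Suppose that there is a
good point $(x,y)$ with $x>X$ and $y\le Y$. We claim that $X$ can be advanced
by one column. This is clear if $y$ is the first row. Otherwise, there is a
vertical run between reachable points $(s,y_1)$ and $(s,y_2)$ with
$y_1<y\le y_2$. If $s\ge x$, we are done. If $s<x$, then
\[
  g(s,y)+g(x,y_2)\ge g(s,y_2)+g(x,y)\ge-2k ,
\]
since the first two sums differ by the number of sites in
$[s,x]\times[y,y_2]$. So $(s,y)$ or $(x,y_2)$ is good, and in either case
column $x$ contains a reachable point. Symmetrically, a good point with
$x\le X$ and $y>Y$ lets us advance~$Y$. If neither kind of point exists, no
path with good corners can leave $[(X,Y)]$, and we increase~$k$ by one. Once
$X$ is the last column or $Y$ is the last row, $r$ is reachable and $k$ is
minimum. This happens after $O(n)$ steps.

Each test asks for the largest value that any column beyond $X$ has had in the
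rows up to $Y$, or for its mirror image. A folklore variant of the segment tree
answers this in $O(\log n)$ time. Each node stores its current maximum and its
all-time maximum, and a sequence of pending additions is represented by its sum
and its largest prefix sum. Hence we have the following theorem.

\begin{theorem}\label{thm:max}
  Given $n$ sites and at most $n$ fixed ports on two adjacent sides, a largest
  set of pairwise disjoint leaders can be computed in $O(n\log n)$ time and
  $O(n)$ space.
\end{theorem}

This is optimal in the algebraic decision tree model. If all ports are bottom
ports and all sites lie to their right, the only planar solution sorts the
sites by height.

Theorem~\ref{thm:max} also implies the bounds in the main theorem
of~\cite{knrssw}. The original proof uses that the feasible site counts at a
grid point form an interval (Lemma~5 of the arXiv version), which need not
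hold. Take the sites $(1,1)$, $(2,2)$, $(5,10)$, $(6,11)$, $(10,5)$, $(11,6)$,
the bottom ports $3,4,12,13$, and the left ports $3,4$. A separating curve from
the origin to $(7,7)$ that satisfies their strip conditions can assign both or
neither of the first two sites to the bottom. It cannot assign exactly one,
since the first pair of ports $3,4$ that it passes completely would then have
only one site available. We do not use that lemma.

\section{Conclusion}

We have shown that a shortest planar solution for two adjacent sides can be
computed in $O(n^2)$ time, which reaches the barrier named by Bose et al.\ and
matches the bound of Bekos et al.\ for opposite sides. The number of labeled
sites can be maximized in $\Theta(n\log n)$ time.

We have not broken the quadratic barrier for length minimization, and we know
no lower bound beyond $\Omega(n\log n)$. It also remains open whether
Theorem~\ref{thm:main} can be achieved with linear space, and whether plans
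lead to faster length minimization on three and four sides.

\end{document}
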